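# A short proof of Popovici's SKT–balanced theorem, without the star split hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovici proved the Fino–Vezzoni conjecture for pairs of metrics satisfying two extra hypotheses: a fourth-order equation, called the pluriclosed star split condition, and a sign condition. We give a self-contained proof consisting of one application of Stokes' theorem, one application of the Leibniz rule, and an expansion of a $(2,1)$-form in monomials. It uses no Hodge star, adjoint operators or elliptic theory. It shows that the star split hypothesis is unnecessary. An example shows that the sign condition cannot be dropped.

## 1. Statement and previous work

Throughout, $X$ is a compact complex manifold of dimension $n\ge3$. Hermitian metrics $\omega,\gamma$ are identified with positive $(1,1)$-forms. We write $\omega_p=\omega^p/p!$, with $\omega_0=1$, and likewise $\gamma_p$. Put
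$$\Theta=i\partial\bar\partial\omega_{n-2}.$$
The metric $\omega$ is *astheno-Kähler* if $\Theta=0$, and *balanced* if $d\omega_{n-1}=0$. The metric $\gamma$ is *SKT* if $\partial\bar\partial\gamma=0$.

Fino and Vezzoni [FV] conjectured that $X$ is Kähler whenever it carries both an SKT metric and a balanced metric. See [K, CZ] for recently settled cases. We do not address the general conjecture.

Popovici [P] defines a real $(1,1)$-form $\rho$ by
$$\Theta=\gamma_{n-2}\wedge\rho,$$
and calls the pair $(\omega,\gamma)$ *pluriclosed star split* if $\partial\bar\partial(\star_\gamma\rho)=0$. His main theorem is the following.

**Theorem** ([P, Theorem 1.4]). *Suppose that $X$ is connected, $\gamma$ is SKT, $(\omega,\gamma)$ is pluriclosed star split, and $\rho\ge0$ or $\rho\le0$. Then $\omega$ is astheno-Kähler. If $\omega$ is also balanced, it is Kähler.*

We prove a stronger statement. As usual, $\Theta\ge0$ means that $i\xi\wedge\bar\xi\wedge\Theta\ge0$ for every $(1,0)$-covector $\xi$.

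**Theorem 1.** *Let $\gamma$ be an SKT metric and $\omega$ a Hermitian metric on $X$. Suppose that $\Theta\ge0$ or $\Theta\le0$; this holds in particular if $\rho\ge0$ or $\rho\le0$. Then $\omega$ is astheno-Kähler. If $\omega$ is also balanced, it is Kähler.*

### The known proof

The proof in [P] has four stages.

1. The Lefschetz decomposition and the formula for the Hodge star of a primitive form turn the star split condition into an elliptic equation $\Delta_\gamma^\star f=0$ for the function $f=\gamma\wedge\Theta/\gamma_n$.
2. Gauduchon's theorem [G] on the kernel of $\Delta_\gamma^\star$ gives $f>0$, $f<0$ or $f\equiv0$.
3. Stokes' theorem gives $\int_Xf\gamma_n=0$. Hence $f\equiv0$, and the sign condition gives $\rho=0$.
4. For balanced $\omega$, a second Hodge star computation gives $\omega\wedge\Theta=\Lambda_\omega(\partial^\star\partial\omega)\,\omega_n$. Integrating this gives $\partial\omega=0$.

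### What is new

Using the sign condition first removes stages 1 and 2, which contain all the elliptic theory, together with the star split hypothesis. We replace stage 4 by a pointwise identity, obtained by differentiating the balanced equation once. The complete proof is Section 2, and its only outside input is Stokes' theorem.

The same proof gives Popovici's versions for holomorphic maps, now allowing ramification (Section 3). To my knowledge, the redundancy of the star split hypothesis in these theorems has not been pointed out before.

### Credit for the ingredients

The individual facts we use are known.

- Step 1 below is the easy direction of duality in the style of Harvey and Lawson [HL]; see Egidi [E] for SKT metrics. Angella, Guedj and Lu [AGL] state its conclusion for $n=3$. Wang, Yau and Zheng [WYZ] apply the argument to $dd^c\omega^{n-2}$ to exclude SKT metrics for certain complex structures on flat tori.
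- That a compact balanced astheno-Kähler metric is Kähler is due to Matsuo and Takahashi [MT].
- Up to normalisation, identity (5) below is a special case of a formula of Ivanov and Papadopoulos [IP, Proposition 3.1]. They derive it from trace identities for the torsion of the Bismut connection, which we do not need.
- Lemma 2 is a case of the classical pointwise Hodge–Riemann relations. We prove it directly.

## 2. Proof of Theorem 1

Given a metric and a point, choose a unitary basis $\theta_1,\dots,\theta_n$ of $(1,0)$-covectors. Put
$$e_j=i\theta_j\wedge\bar\theta_j,\qquad \hat e_j=\bigwedge_{k\ne j}e_k.$$
The metric equals $\sum e_j$, and its $p$-th power divided by $p!$ is the sum of all products of $p$ distinct $e_j$.

If we diagonalise $\rho=\sum r_je_j$ in a $\gamma$-unitary basis, then
$$\Theta=\gamma_{n-2}\wedge\rho=\sum_j\Big(\sum_{k\ne j}r_k\Big)\hat e_j. \tag{1}$$
So $\pm\rho\ge0$ implies $\pm\Theta\ge0$, as asserted in the theorem.

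### Step 1: $\omega$ is astheno-Kähler

By Stokes' theorem, applied to $i(\gamma\wedge\bar\partial\omega_{n-2}+\partial\gamma\wedge\omega_{n-2})$,
$$\int_X\gamma\wedge\Theta=\int_X i\partial\bar\partial\gamma\wedge\omega_{n-2}=0. \tag{2}$$
The integrand $\gamma\wedge\Theta=\sum_j i\theta_j\wedge\bar\theta_j\wedge\Theta$ is the trace of the Hermitian form $\xi\mapsto i\xi\wedge\bar\xi\wedge\Theta$. By hypothesis it does not change sign, so by (2) it vanishes everywhere. A semi-definite Hermitian form of trace zero is zero. Hence $\Theta=0$.

### Step 2: if $\omega$ is balanced, it is Kähler

Norms are taken so that the monomials in an $\omega$-unitary basis and its conjugate are orthonormal.

**Lemma 2.** *If $\alpha$ is a $(2,1)$-form with $\alpha\wedge\omega_{n-2}=0$, then*
$$-i\alpha\wedge\bar\alpha\wedge\omega_{n-3}=|\alpha|^2\,\omega_n.$$

*Proof.* Separate the monomials with three distinct indices from the others:
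$$\alpha=\sum_{j<k,\ l\notin\{j,k\}}a_{jkl}\,\theta_j\wedge\theta_k\wedge\bar\theta_l+\sum_{j,k}b_{jk}\,\theta_j\wedge e_k,\qquad b_{jj}=0.$$
Put $s_j=\sum_kb_{jk}$. Multiplication by $\omega_{n-2}$ kills the first sum and sends the second to $\sum_js_j\,\theta_j\wedge\hat e_j$. So the hypothesis says that every $s_j$ is zero.

For monomials $m,m'$, the top-degree form $m\wedge\overline{m'}\wedge\omega_{n-3}$ can be nonzero only if $m\wedge\overline{m'}$ is a multiple of a product of three $e$'s. This leaves two cases.

- If $m=m'=\theta_j\wedge\theta_k\wedge\bar\theta_l$ with $j,k,l$ distinct, then $-i\,m\wedge\overline{m'}=e_j\wedge e_k\wedge e_l$.
- If $m=\theta_j\wedge e_k$ and $m'=\theta_j\wedge e_l$ with $j,k,l$ distinct, then $-i\,m\wedge\overline{m'}=-e_j\wedge e_k\wedge e_l$.

In both cases $e_j\wedge e_k\wedge e_l\wedge\omega_{n-3}=\omega_n$. Therefore
$$\frac{-i\alpha\wedge\bar\alpha\wedge\omega_{n-3}}{\omega_n}
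=\sum|a_{jkl}|^2-\sum_j\sum_{k\ne l}b_{jk}\overline{b_{jl}}
=|\alpha|^2-\sum_j|s_j|^2, \tag{3}$$
and the last sum is zero. ∎

Every metric satisfies $\omega\wedge\bar\partial\omega_{n-2}=(n-2)\,\bar\partial\omega_{n-1}$. Applying $i\partial$ gives
$$\omega\wedge\Theta=(n-2)\,i\partial\bar\partial\omega_{n-1}-i\partial\omega\wedge\bar\partial\omega\wedge\omega_{n-3}. \tag{4}$$
Let $\omega$ be balanced. Then the first term on the right vanishes. Also $\partial\omega\wedge\omega_{n-2}=\partial\omega_{n-1}=0$, so Lemma 2 applies to $\alpha=\partial\omega$. Thus every balanced metric satisfies, at every point,
$$\omega\wedge\Theta=|\partial\omega|^2\,\omega_n. \tag{5}$$
By Step 1 the left side is zero. So $\partial\omega=0$, and $d\omega=0$ because $\omega$ is real. This proves Theorem 1. ∎

## 3. Holomorphic maps

For a holomorphic map $\phi:(X,\gamma)\to(Y,\omega)$, Popovici defines $\rho_{\phi,\omega,\gamma}$ by
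$$i\partial\bar\partial(\phi^*\omega_{n-2})=\gamma_{n-2}\wedge\rho_{\phi,\omega,\gamma}.$$

**Corollary 3.** *Let $\phi:X\to Y$ be a surjective holomorphic map between compact complex manifolds of the same dimension $n\ge3$. Let $\gamma$ be an SKT metric on $X$ and $\omega$ a Hermitian metric on $Y$. Suppose that $i\partial\bar\partial(\phi^*\omega_{n-2})$ is $\ge0$ or $\le0$, as is the case if $\rho_{\phi,\omega,\gamma}$ is $\ge0$ or $\le0$. Then $\omega$ is astheno-Kähler. If $\omega$ is balanced, it is Kähler.*

*Proof.* Neither (1) nor Step 1 used the positivity of $\omega$. Applied to $\phi^*\omega$, they give $\phi^*\Theta=0$.

Every regular value of $\phi$ has a preimage at which $d\phi$ is invertible, so $\Theta$ vanishes at all regular values. These are dense by Sard's theorem, so $\Theta=0$. If $\omega$ is balanced, (5) on $Y$ gives $d\omega=0$. ∎

This contains [P, Theorems 1.5 and 4.2]. Those results assume in addition the star split condition and that $\phi$ is, respectively, a biholomorphism or a submersion. In those cases every value is regular, and Sard's theorem is not needed.

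## 4. Complements

Nothing in this section is used above. Put $f=\gamma\wedge\Theta/\gamma_n$. By (1), $f=(n-1)\sum r_j$. Since $\star_\gamma e_j=\hat e_j$, formula (1) also gives
$$\star_\gamma\rho=\frac{f}{n-1}\,\gamma_{n-1}-\Theta.$$
As $\Theta$ is closed, we recover Popovici's reformulation:
$$(\omega,\gamma)\text{ is pluriclosed star split}\iff\partial\bar\partial(f\gamma_{n-1})=0. \tag{6}$$

### 4.1. The sign condition cannot be dropped

**Proposition 4.** *For every $n\ge3$, there is a complex $n$-torus with a flat Kähler metric $\gamma$ and a balanced metric $\omega$ such that $(\omega,\gamma)$ is pluriclosed star split, but $\omega$ is neither Kähler nor astheno-Kähler.*

*Proof.* On $\mathbb C^n/(2\pi\mathbb Z[i])^n$, put $e_j=i\,dz_j\wedge d\bar z_j$, $\gamma=\sum e_j$ and $x=\operatorname{Re}z_1$. Define
$$\beta=\frac i2\big(e^{ix}dz_2\wedge d\bar z_3+e^{-ix}dz_3\wedge d\bar z_2\big),\qquad\omega=\gamma+\beta.$$
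The eigenvalues of $\omega$ are $\frac12,\frac32,1,\dots,1$, and $d\omega=d\beta\ne0$. So $\omega$ is a non-Kähler metric.

Since $\beta^2=-\frac12e_2\wedge e_3$ and $\beta^3=0$, we have $d\omega_p=d(\beta\wedge\gamma_{p-1})$ for $p\ge1$. The form
$$\beta\wedge\gamma_{n-2}=\beta\wedge\bigwedge_{j\ne2,3}e_j$$
is closed, because it contains the factor $e_1$ and its coefficients depend only on $z_1$. Hence $\omega$ is balanced, and $\Theta\ne0$ by (5). Moreover,
$$d(\gamma\wedge\omega_{n-2})=(n-2)\,d(\beta\wedge\gamma_{n-2})=0.$$
Thus $f\gamma_n=i\partial\bar\partial(\gamma\wedge\omega_{n-2})=0$, and the pair is pluriclosed star split by (6). ∎

### 4.2. The one-metric theorem of [P]

The remaining theorem of Popovici's paper, [P, Theorem 1.2], concerns the case $\gamma=\omega$ on a connected $X$. It follows from the same identities.

*(i) If $\omega$ is balanced and pluriclosed star split, then $f$ is a non-negative constant.*

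By (5), $f=|\partial\omega|^2\ge0$. By (6) and Stokes' theorem,
$$0=\int_Xf\,i\partial\bar\partial(f\omega_{n-1})=-\int_X|\partial f|^2\omega_n,$$
so $f$ is constant.

*(ii) There are non-balanced pluriclosed star split metrics for which $f$ is a negative constant.*

Take $\omega=|z|^{-2}\sum i\,dz_j\wedge d\bar z_j$ on the Hopf manifold $(\mathbb C^n\setminus\{0\})/(z\sim2z)$; the sign in this example is known [FWW, IP]. Holomorphic isometries act transitively, so $i\partial\bar\partial\omega_{n-1}$ is a constant multiple of $\omega_n$. By Stokes' theorem it is zero.

At $z=(1,0,\dots,0)$ we have $\partial\omega=-dz_1\wedge\omega$. So (4) gives $f=-(n-1)(n-2)$ there, and hence everywhere. The metric is pluriclosed star split by (6), and it is not balanced by (5).

### 4.3. Signs that vary from point to point

Popovici's argument still applies if the sign of the semi-definite form $\rho$ is allowed to depend on the point. For completeness we prove this variant too.

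**Proposition 5.** *Let $X$ be connected and $\gamma$ SKT. Suppose that at each point $\Theta\ge0$ or $\Theta\le0$.*

*(a) If $\omega$ is balanced, it is Kähler.*

*(b) If $(\omega,\gamma)$ is pluriclosed star split, then $\omega$ is astheno-Kähler.*

*Proof.* (a) By (5), the $\omega$-trace of $\Theta$ is non-negative. So $\Theta=0$ at every point where $\Theta\le0$. Hence $\Theta\ge0$ everywhere, and Theorem 1 applies.

(b) As in Step 1, it suffices to show that the trace $f$ vanishes. Suppose it does not. By (2), the open sets $\{f>0\}$ and $\{f<0\}$ are both nonempty.

We use a standard logarithmic test-function argument (compare [GT, Chapter 8]). Write $\bar\partial\gamma_{n-1}=\tau\wedge\gamma_{n-1}$ with $\tau$ a $(0,1)$-form. For $\varepsilon>0$, put $f_+=\max(f,0)$ and $v=\log(1+f_+/\varepsilon)$. Multiply the equation in (6) by the Lipschitz function $1/(f_++\varepsilon)$ and integrate by parts. This gives
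$$\int_Xi\partial v\wedge\Big(\bar\partial v+\frac{f_+}{f_++\varepsilon}\,\tau\Big)\wedge\gamma_{n-1}=0.$$
By Cauchy–Schwarz, $\|\partial v\|_{L^2(\gamma)}\le\|\tau\|_{L^2(\gamma)}$. The real function $v$ vanishes on the fixed nonempty open set $\{f<0\}$. The Poincaré inequality on the connected manifold $X$ therefore bounds $\|v\|_{L^2(\gamma)}$ independently of $\varepsilon$. But $v$ increases to $+\infty$ on $\{f>0\}$ as $\varepsilon\downarrow0$, a contradiction. ∎
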